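\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\push}[1]{\mathrm{push}_{#1}}
\newcommand{\pop}[1]{\mathrm{pop}_{#1}}
\newcommand{\clone}{\mathrm{clone}}
\newcommand{\collapse}{\mathrm{collapse}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\CPG}{\mathrm{CPG}}
\newcommand{\Reach}{\mathrm{REACH}}
\newcommand{\cut}[2]{#1{\restriction}_{#2}}

\title{A Short Proof of the Tree-Automaticity of\\
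Level 2 Collapsible Pushdown Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kartzow proved that collapsible pushdown graphs of level $2$, expanded by
regular reachability predicates and by $\mu$-calculus definable
predicates, are tree-automatic. We give a short proof of the whole
statement. It assumes no result on higher-order or collapsible pushdown
systems.
\end{abstract}

\section{Introduction}

In this paper, we give a new proof of the central theorem of Kartzow's
thesis \cite[Theorems~3.0.1 and~3.1.1]{Thesis}. The theorem says that
every collapsible pushdown graph of level $2$ is tree-automatic, even if
one adds regular reachability predicates and predicates definable in the
modal $\mu$-calculus ($L\mu$). In particular, these structures have
decidable first-order theories. We first describe the background of this
result and then explain how the new proof works.

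\subsection{Model Checking and Collapsible Pushdown Graphs}

Muller and Schupp \cite{MS} showed that monadic second-order logic (MSO)
is decidable on pushdown graphs. In order to model higher-order recursion,
Hague et al.\ \cite{HMOS} introduced collapsible pushdown systems, whose
second level corresponds to the panic automata of Knapik et
al.\ \cite{KNUW}. They proved that $L\mu$ is decidable on the graphs of
these systems, whereas MSO is undecidable already on level $2$. Broadbent
et al.\ \cite{BCOS} later computed finite descriptions of the
$L\mu$-definable sets of configurations. First-order logic is decidable on
level $2$ by Kartzow's theorem \cite{STACS,Thesis,LMCS}, and Broadbent
\cite{Bro14} showed that it is undecidable on level $3$.

The proof in \cite{Thesis} rests on a fine classification of runs. It
develops theories of returns, high loops, low loops and $1$-loops. It then
splits reachability into four relations and treats each of them
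separately. The construction is made effective by the model checking
algorithm of \cite{HMOS}, and the $L\mu$-definable predicates are imported
from \cite{BCOS}. The journal version \cite{LMCS} follows the same plan of
decomposing runs and also refers to \cite{BCOS} for $L\mu$.

\subsection{Goal and Outline of this Paper}

Our goal is to replace the classification of runs and both imported
theorems by two observations.
\begin{enumerate}
\item The stacks form a tree in which every operation leads to a child or
  to an ancestor. A run that leaves a branch of this tree can come back in
  only two ways: to the stack where it left (a \emph{loop}), or to a stack
  with fewer words (an \emph{exit}). Hence reachability along a branch is
  the transitive closure of single steps, loops and exits. Since MSO
  expresses transitive closures, we never have to ask in which order these
  pieces occur.
\item One parity game, played on the topmost word alone, determines the
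  exits. The loops are then those of a level $1$ system, and the same game
  also yields the $L\mu$-definable predicates.
\end{enumerate}

Our contribution is this reduction. Its ingredients have the following
sources. The normal form behind the tree of stacks is due to Carayol
\cite{Car}. The ancestors of a stack are Kartzow's generalised milestones,
and the idea of cutting runs at milestones and computing loops from the
topmost word is his. Broadbent \cite{BroThesis,Bro12} described level $2$
graphs by means of nested words, and we turn nested words into trees in
the manner of Alur and Madhusudan \cite{AM}. Our game uses Walukiewicz's
method of claims \cite{Wal}, which was extended to links in
\cite{KNUW,HMOS}. Proposition~\ref{prop:exit} is thus a level $2$ variant
of the regularity of winning regions \cite{BCOS,Games}. Where \cite{Games}
uses three successive reductions per level, we need one simulation, which
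serves both players.

\paragraph{Outline of this Paper}
Section~\ref{sec:basics} fixes notation, lists the classical results that
we use and proves the two observations. Section~\ref{sec:main} encodes
stacks in trees and derives the theorem. Section~\ref{sec:concl} contains
some closing remarks.

\section{Basic Definitions and Technical Results}
\label{sec:basics}

\subsection{Logics, Trees and Games}
\label{sec:tools}

A \emph{finite tree} is a labelling of a finite prefix-closed subset of
$\{0,1\}^*$ by letters from a finite alphabet. The \emph{convolution} of
two trees is defined on the union of their domains and carries the pairs
of their labels, padded by a blank symbol. A structure with unary and
binary relations is \emph{tree-automatic} if its elements can be encoded
injectively by finite trees such that the universe and, via convolution,
all relations become regular tree languages. Given such a presentation,
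the first-order theory is decidable \cite{Blu}.

\begin{theorem}[\cite{TW,Don}]\label{thm:TW}
Every MSO-definable set of finite trees is effectively regular.
\end{theorem}

\begin{theorem}[\cite{Rab}]\label{thm:Rabin}
Let $B$ be a finite alphabet, and regard $B^*$ as an infinite tree with
one successor relation for each letter. Every subset of $B^*$ defined by
an MSO formula $\varphi(x)$ is effectively a regular language.
\end{theorem}

To obtain this form of Rabin's theorem, take the tree automaton for
$\varphi$. A word automaton guesses its run along the path to $x$ and
checks that the states sent off this path accept the unmarked tree.

We also recall that if $K$ is finite and a binary relation on
$K\times V$ is MSO-definable in a structure with universe $V$, then so is
its reflexive transitive closure. One quantifies over subsets of
$K\times V$ by means of $|K|$ set variables.

A \emph{parity game} is played by Eve and Adam on a graph whose edges
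carry priorities from a finite set $\Omega=\{0,\dots,N\}$. The owner of
the current position moves, and a player who cannot move loses. Eve wins
an infinite play iff the largest priority that occurs infinitely often is
even. Parity games are determined \cite{EJ}.

\begin{theorem}[\cite{Cac,Ser}]\label{thm:pushdown}
Consider the parity game on an ordinary (level $1$) pushdown system whose
states have owners and whose transitions have priorities. For each state
$q$, the set of words $w$ such that Eve wins from $(q,w)$ is effectively
regular.
\end{theorem}

Finally, we use the \emph{evaluation game} of an $L\mu$ sentence $\varphi$
in negation normal form \cite{EJ,BW}. This is a parity game on pairs
$(v,\psi)$ of a vertex and an occurrence of a subformula. Eve wins from
$(v,\varphi)$ iff $v$ satisfies $\varphi$. At
$(v,\langle\gamma\rangle\psi)$ Eve moves, and at $(v,[\gamma]\psi)$ Adam
moves, to some $(v',\psi)$ where $v'$ is a $\gamma$-successor of $v$. All
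other moves keep the vertex. These other moves, all owners and all
priorities depend only on the formula component.

\subsection{Collapsible Pushdown Graphs}

We use the model of \cite{Thesis}. Let $\Sigma$ be a finite alphabet with
a bottom symbol $\bot$. A \emph{letter} is either a symbol
$\sigma\in\Sigma$ (level $1$) or a pair $(\sigma,k)$ with a \emph{link}
$k\in\mathbb{N}$ (level $2$). Let $s=w_1:\dots:w_n$ be a list of nonempty
words of letters. Its \emph{width} is $|s|:=n$, its \emph{top word} is
$w_n$ and its \emph{top letter} is the last letter of $w_n$. We write
$\cut{s}{k}:=w_1:\dots:w_k$. Besides the identity $\id$, there are the
following operations.
\begin{itemize}
\item For $\sigma\neq\bot$, $\push{\sigma,1}$ appends $\sigma$ to $w_n$
  and $\push{\sigma,2}$ appends $(\sigma,n-1)$.
\item $\pop1$ removes the top letter, provided that $|w_n|>1$.
\item $\clone$ yields $s:w_n$.
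\item $\pop2$ yields $\cut{s}{n-1}$, provided that $n>1$.
\item If the top letter is $(\sigma,k)$, then $\collapse$ yields
  $\cut{s}{k}$, provided that $k>0$. If the top letter has level $1$,
  then $\collapse$ acts as $\pop1$.
\end{itemize}
From now on we count a collapse at a level $1$ letter as a $\pop1$. We
call $\id$, $\pop1$ and the pushes \emph{local}, and we call $\pop2$ and
$\collapse$ \emph{truncations}. A \emph{stack} is a list that the
operations generate from the one-word list $[\bot]$. Note that all links
in the $i$-th word of a stack are smaller than $i$.

\begin{definition}
A \emph{collapsible pushdown system of level $2$}, or \emph{system}, is a
tuple $\mathcal{S}=(Q,\Sigma,\Gamma,\Delta,q_0)$ with finite sets $Q$ of
states, $\Gamma$ of labels and $\Delta$ of transitions. A
\emph{configuration} is a pair of a state and a stack. A transition
$(p,\sigma,\gamma,q,\op)$ gives a step $(p,s)\vdash^\gamma(q,\op(s))$
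whenever the top letter of $s$ has symbol $\sigma$ and $\op(s)$ is
defined. A \emph{run} is a finite sequence of consecutive steps, and
$\vdash^*$ denotes the existence of a run. The graph $\CPG(\mathcal{S})$
consists of the configurations reachable from $(q_0,[\bot])$ with the
relations $\vdash^\gamma$. For $L\subseteq\Gamma^*$, the relation
$\Reach_L$ holds between two configurations if some run from the first to
the second has its sequence of labels in $L$.
\end{definition}

\begin{definition}
A run from $(p,s)$ is a \emph{loop} if it ends with the stack $s$ and all
its stacks have width at least $|s|$. It is an \emph{exit} if its last
stack, and no other, has width less than $|s|$.
\end{definition}

\begin{remark}
The first $k$ words do not change while the width exceeds $k$. Thus an
exit from $(p,s)$ ends with a stack $\cut{s}{k}$ where $k<|s|$.
\end{remark}

\subsection{The Tree of Stacks}

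We describe a stack by the way to build it without detours. In a sequence
of operations, we say that a $\pop1$ \emph{cancels} a directly preceding
push. We also say that a $\push{\sigma,1}$ \emph{cancels} a directly
preceding $\pop1$ that removed the level $1$ letter $\sigma$.

\begin{definition}
A \emph{code} of $s$ is a sequence of pushes, $\pop1$ and $\clone$
operations that turns $[\bot]$ into $s$ and in which no operation cancels
its predecessor.
\end{definition}

\begin{lemma}\label{lem:code}
Every stack $s$ has exactly one code, denoted by $\code(s)$. If
$t=\op(s)$ and $\op\neq\id$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\code(t)=\code(s)\,\op$.
\item[(b)] $\op$ cancels the last operation of $\code(s)$, and deleting
  that operation gives $\code(t)$.
\item[(c)] $\op$ is a truncation, and $\code(t)\,\clone$ is a prefix of
  $\code(s)$.
\end{enumerate}
\end{lemma}

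\begin{proof}
Let $\alpha$ be a code of $s$. If $\op$ is not a truncation, then either
$\alpha\,\op$ is a code of $t$, or $\op$ cancels the last operation of
$\alpha$ and we get a code of $t$ by deleting it. If $\op$ truncates $s$
to $\cut{s}{k}$, then the part of $\alpha$ before its $k$-th $\clone$ is a
code of $t$. By induction every stack has a code, and only uniqueness
remains to be shown.

The clones cut a code of $w_1:\dots:w_n$ into $n$ blocks. The $i$-th block
turns $w_{i-1}$ into $w_i$, where $w_0:=\bot$, and it consists of pops
followed by pushes. If both occur, the first letter pushed differs from
the last letter popped. For level $1$ this holds by definition. For level
$2$ it holds because the new link is $i-1$, while all links in $w_{i-1}$
are smaller. So the pops stop exactly at the longest common prefix of
$w_{i-1}$ and $w_i$, which determines the block.
\end{proof}

We call $t$ an \emph{ancestor} of $s$, and $s$ a \emph{descendant} of $t$,
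if $\code(t)$ is a prefix of $\code(s)$; this includes $t=s$. This makes
the set of stacks a tree in which descendants of $t$ have width at least
$|t|$. By Lemma~\ref{lem:code}, every step leads to a child or to an
ancestor. The next lemma is the only decomposition of runs that we need
for reachability between stacks.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item Every run from a stack $s$ to a stack $t$ visits a common ancestor
  of $s$ and $t$.
\item Consider a run of positive length that visits ancestors of $s$ at
  its start and at its end, but not in between. This run is a single step
  of type (a) or (b), a loop, or an exit.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We maintain a visited stack $u$ that is an ancestor of $s$ and of the
current stack, starting with $u=s$. After a step to a child we keep $u$.
After a step to an ancestor, the new stack is comparable with $u$, and we
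take whichever of the two is closer to the root.

2. A single $\id$ step is a loop and a single truncation is an exit. So
let the run have length at least $2$, first stack $u$ and last stack $t$.
Its second stack $u'$ is not an ancestor of $s$, whence it is a child of
$u$, and no descendant of $u'$ is an ancestor of $s$. A step from a
descendant of $u'$ leads to a descendant of $u'$ or to an ancestor of $u$,
and in the latter case the run ends. Thus $t$ is an ancestor of $u$, and
all intermediate stacks are descendants of $u'$ and have width at least
$|u|$.

If $t=u$, the run is a loop. Otherwise the last step shortens the code by
at least $2$, so it has type (c). Then $\code(t)\,\clone$ is a prefix of
the code of the penultimate stack, and hence of $\code(u)$. Therefore
$|t|<|u|$ and the run is an exit.
\end{proof}

\subsection{Computing Exits}

In this section, the states of a system are divided between Eve and Adam,
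and its transitions have priorities. Its configurations, reachable or not,
then form a parity game. We stop this game as soon as the width falls
below its initial value, and we prescribe who wins in that event.

\begin{definition}
Let $s$ be a stack of width $n$ and let $X=(X_0,\dots,X_{n-1})$ be a
sequence of subsets of $Q$. The \emph{exit game from $(p,s)$ for $X$} is
the parity game from $(p,s)$ with two changes. First, truncations to width
$0$ are allowed. Second, the play ends when it reaches a width $k<n$, and
Eve then wins iff the state is in $X_k$.
\end{definition}

\begin{definition}
Let $s$ be a stack and $X=(X_0,X_1,\dots)$ any sequence with at least
$|s|$ entries. The word $\view(s,X)$ consists of the entry $X_{|s|-1}$,
followed by the top word of $s$ with each link $k$ replaced by $X_k$.
\end{definition}

For sequences of subsets of $Q$, views are words over a finite alphabet.
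We first state the result of this section and afterwards develop its
proof.

\begin{proposition}\label{prop:exit}
One can compute regular languages $Z_p$, $p\in Q$, such that for all $s$
and $X$ the exit game from $(p,s)$ for $X$ is won by Eve if
$\view(s,X)\in Z_p$, and by Adam otherwise.
\end{proposition}

If Eve owns all states and all priorities are $1$, she wins just by
reaching a prescribed target. This gives the following special case.

\begin{corollary}\label{cor:exit}
For every system one can compute regular languages $E_p$ with the
following property. Let $1\le k<|s|$, let $X_k=\{q\}$ and let
$X_j=\emptyset$ for $j\neq k$. There is an exit from $(p,s)$ to
$(q,\cut{s}{k})$ iff $\view(s,X)\in E_p$.
\end{corollary}

The idea is to keep only the top word and to replace each stack below it
by a \emph{claim}, that is, a set $C\subseteq Q\times\Omega$. A pair
$(r,e)\in C$ says that Eve agrees to arrive at this stack in state $r$ if
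$e$ is the largest priority seen until then. When priority $c$ is played,
$C$ has to be replaced by its \emph{shift}
\[
  C^c:=\{(r,e) : (r,\max(c,e))\in C\}.
\]
Note that $C^0=C$ and $(C^c)^e=C^{\max(c,e)}$. For a word $v$ containing
claims, $v^c$ is obtained by shifting all of them.

\begin{definition}
The \emph{claim game} has positions $(p,Cw)$, where $C$ is a claim and $w$
is a top word with claims in place of links. A round starts with the owner
of $p$ choosing a transition $(p,\sigma,\gamma,q,\op)$ such that $\sigma$
is the last symbol of $w$, and $\op\neq\pop1$ if $w=\bot$. Let $c$ be its
priority and $C'w':=(Cw)^c$.
\begin{enumerate}
\item If $\op$ is local, the next position is $(q,C'\op(w'))$. Here a
  level $2$ push attaches the claim $C'$ to its symbol.
\item If $\op$ is a truncation, the play ends. Eve wins iff $(q,0)$
  belongs to $C'$ (for $\pop2$) or to the claim of the last letter of $w'$
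  (for $\collapse$).
\item If $\op=\clone$, Eve names a claim $D$. Adam may \emph{enter}, which
  leads to $(q,Dw')$. He may instead \emph{skip} to a pair $(r,e)\in D$,
  which leads to $(r,(C'w')^e)$.
\end{enumerate}
The round has priority $\max(c,e)$ if Adam skips, and $c$ otherwise.
Infinite plays and players who cannot move are treated as in any parity
game.
\end{definition}

\begin{lemma}\label{lem:lazy}
For each $p$, the set of words $v$ such that Eve wins the claim game from
$(p,v)$ is effectively regular.
\end{lemma}

\begin{proof}
Keep $p$, $C$ and the choices made within a round in the control state.
The only action that is not a pushdown move is then the shift of $w$, and
we perform it lazily. We store a priority $z$ in the control state and use
stacks $(b_1,z_1)\dots(b_l,z_l)$ with $z_i\in\Omega$. These data represent
the word whose $i$-th letter is $b_i$ shifted by
$\max(z_{i+1},\dots,z_l,z)$. In particular, the last letter is known from
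$b_l$ and $z$.

To shift by $c$, replace $z$ by $\max(z,c)$. To append $b$, push $(b,z)$
and reset $z$ to $0$. To remove the last letter, pop $(b_l,z_l)$ and
replace $z$ by $\max(z,z_l)$. The end of a play becomes a position in
which the loser cannot move. This pushdown game simulates the claim game
move by move. Each word is represented by setting $z$ and all $z_i$ to
$0$, so Theorem~\ref{thm:pushdown} applies.
\end{proof}

\begin{lemma}\label{lem:sim}
Let $n=|s|$. A player who wins the claim game from
$\bigl(p,\view(s,(X_k\times\Omega)_{k<n})\bigr)$ also wins the exit game
from $(p,s)$ for $X$.
\end{lemma}

\begin{proof}
Fix this player and a winning strategy $f$. Call a pair \emph{good for} a
claim $D$ if it lies in $D$ and our player is Eve, or if it lies outside
$D$ and our player is Adam. We first observe the following.
\begin{itemize}
\item[$(*)$] Suppose that a clone has just been chosen in a play
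  consistent with $f$. There is a claim $D$ such that the round can be
  completed consistently with $f$ by entering with $D$, and also by
  skipping to any given pair that is good for $D$.
\end{itemize}
For Eve, take the claim named by $f$. For Adam, let $D$ be the set of
pairs to which $f$ does not skip in response to any claim. Then $f$ must
answer $D$ by entering, and every pair outside $D$ is the response of $f$
to some claim.

\emph{The strategy.} Consider a finite play of the exit game that has not
ended, with current configuration $(q,t)$. For $n\le k<|t|$, the move made
at the last moment of width $k$ was a clone, which we call the \emph{open
clone at $k$}. A claim $D_k$ will have been chosen at that move. Let $e_k$
be the largest priority played after it, or $0$ if there is none. Put
\[
  C_k:=X_k\times\Omega\quad(k<n),\qquad
  C_k:=D_k^{e_k}\quad(n\le k<|t|).
\]
Our player maintains a \emph{shadow}: a play of the claim game that is
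consistent with $f$ and leads to $\bigl(q,\view(t,(C_k)_{k<|t|})\bigr)$.
Initially the shadow has no rounds.

The same transitions are available in the play and in its shadow. When it
is our player's turn, the transition is chosen according to $f$; in
particular, our player is never stuck. A transition of priority $c$
replaces each $e_k$ by $\max(e_k,c)$. Since $X_k\times\Omega$ is invariant
under shifts, this shifts every $C_k$ by $c$, just as in the claim game.
After this update there are three cases.
\begin{enumerate}
\item For a local operation, we append the corresponding round to the
  shadow.
\item For a clone, we choose $D_{|t|}$ by $(*)$ and append the round that
  enters with this claim.
\item Suppose that the transition truncates to width $k$ and leads to
  state $r$. It would end the shadow, and $f$ is winning, so $(r,0)$ is
  good for $C_k$. If $k<n$, this says that our player has won the exit
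  game.

  If $k\ge n$, it says that $(r,e_k)$ is good for $D_k$. We go back to the
  shadow as it was just before the open clone at $k$. We append the round
  that chooses this clone and skips to $(r,e_k)$, as $(*)$ allows. The new
  stack $\cut{t}{k}$ is the one to which this clone was applied. Since
  then, each $C_j$ with $j<k$ has been shifted by the priority of the
  clone and by $e_k$. The appended round performs the same shifts, so the
  new shadow leads to the required position.
\end{enumerate}

\emph{Infinite plays.} Call a moment of an infinite play \emph{stable} if
no later width is smaller than the present one. The initial moment is
stable, and there are infinitely many stable moments. Let $i<j$ be
consecutive ones. If $j=i+1$, the move between them falls under case 1 or
2. Otherwise the move at $i$ is a clone, and $j$ is the first moment at
which the width is again that at $i$. So the move into $j$ falls under
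case 3 for this very clone.

In either case, the shadow at $j$ extends the shadow at $i$ by one round,
whose priority is the largest one played between $i$ and $j$. Hence the
shadows at stable moments converge to an infinite play consistent with
$f$. The largest priority occurring infinitely often is the same in both
plays, so our player wins.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Let $Z_p$ consist of the words that become winning for Eve in the claim
game, with state $p$, when each set $Y\subseteq Q$ in them is replaced by
$Y\times\Omega$. It is effectively regular by Lemma~\ref{lem:lazy}. Since
the claim game is determined, Lemma~\ref{lem:sim} completes the proof.
\end{proof}

\subsection{Computing Loops}

For a stack $s$, let $\hat s$ be its top word with the link $|s|-1$
replaced by \emph{new} and every smaller link replaced by \emph{old}. This
is a word over the finite alphabet
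$B:=\Sigma\cup(\Sigma\times\{\mathit{old},\mathit{new}\})$.

\begin{proposition}\label{prop:loop}
For every system one can compute regular languages $K_{p,q}$ such that
there is a loop from $(p,s)$ to $(q,s)$ iff $\hat s\in K_{p,q}$.
\end{proposition}

\begin{proof}
Let $n=|s|$ and consider a run from $(p,s)$ whose width never falls below
$n$. From one configuration $(r,t)$ of width $n$ to the next, it either
makes a local step, or it clones and then performs an exit back to $t$. By
Corollary~\ref{cor:exit}, an exit from $(r',\clone(t))$ to $(r'',t)$
exists iff $E_{r'}$ contains the word that consists of $\{r''\}$ followed
by $\hat t$ with \emph{old} and \emph{new} replaced by $\emptyset$. This
is a regular condition on $\hat t$.

We therefore define a graph on $Q\times B^*$ with two kinds of edges.
Local transitions act on the word, with level $2$ pushes writing new
letters. In addition, there is an edge from $(r,w)$ to $(r'',w)$ if some
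clone transition leads from $r$ to $r'$ on the last symbol of $w$, and $w$
satisfies the above condition for $r'$ and $r''$. The paths from
$(p,\hat s)$ are exactly the images of the sequences of configurations of
width $n$ in the runs under consideration.

Suppose that such a run reaches a stack $t$ of width $n$ with
$\hat t=\hat s$. Old letters are never pushed, so each old letter in the
top word of $t$ is still the original letter of $s$ at that position. All
other letters are determined by $\hat t$, whence $t=s$. Thus we can take
for $K_{p,q}$ the set of $w$ with a path from $(p,w)$ to $(q,w)$. The
edges are MSO-definable in the tree $B^*$, hence so is $K_{p,q}$, and
Theorem~\ref{thm:Rabin} applies.
\end{proof}

\section{Main Result}
\label{sec:main}

We can now prove Kartzow's theorem.

\begin{theorem}\label{thm:main}
Let $\mathcal{S}$ be a collapsible pushdown system of level $2$, let
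$L_1,\dots,L_n\subseteq\Gamma^*$ be regular, and let $P_1,\dots,P_m$ be
$L\mu$-definable subsets of $\CPG(\mathcal{S})$. Then
\[
 \bigl(\CPG(\mathcal{S}),\Reach_{L_1},\dots,\Reach_{L_n},P_1,\dots,P_m\bigr)
\]
is tree-automatic. A presentation can be computed from $\mathcal{S}$,
automata for the $L_i$ and formulas for the $P_j$. In particular, the
first-order theory of this structure is decidable, uniformly in these
data.
\end{theorem}

We first define the encoding. Then we treat the two kinds of predicates on
the graph of all configurations, and at the end we restrict to the
reachable ones.

\subsection{Encoding of Stacks in Trees}

In a code, read pushes as opening and pops as closing brackets. Each pop
is then \emph{matched} with the push that wrote the letter it removes. We
make a pop the right child of its matching push, and every other operation
the left child of its predecessor.

\begin{definition}
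Let $\code(s)=o_1\dots o_l$. Put $d_0:=\varepsilon$ and
\[
 d_i:=\begin{cases}
   d_j1 & \text{if $o_i$ is a pop matched with $o_j$,}\\
   d_{i-1}0 & \text{otherwise.}
 \end{cases}
\]
The tree $\Enc(q,s)$ has the nodes $d_0,\dots,d_l$. Its root is labelled
$q$, and $d_i$ is labelled $o_i$ for $i\ge1$. For the node $x=d_i$, we
write $s_x$ for the stack with code $o_1\dots o_i$.
\end{definition}

\begin{example}
The stack $\bot(a,0)b:\bot(a,0):\bot(a,2)$ has the following code and
nodes.
\[
\begin{array}{c|ccccccc}
o_i&\push{a,2}&\push{b,1}&\clone&\pop1&\clone&\pop1&\push{a,2}\\\hline
d_i&0&00&000&001&0010&01&010
\end{array}
\]
\end{example}

From now on, $\le$ denotes the lexicographic order on nodes, which is
MSO-definable. The words ``last'', ``successor'' and ``predecessor'' refer
to this order.

\begin{lemma}\label{lem:enc}
We have $d_0<d_1<\dots<d_l$. The map $\Enc$ is injective, and its image is
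MSO-definable.
\end{lemma}

\begin{proof}
The inequality $d_{i-1}<d_i$ is clear unless $o_i$ is a pop, matched with
some $o_j$. In that case $o_{j+1}\dots o_{i-1}$ is well bracketed, so by
induction all its nodes extend $d_j0$. Hence $d_{i-1}<d_j1=d_i$. Thus the
labels, read in lexicographic order, spell $q\,\code(s)$, and $\Enc$ is
injective.

The nodes strictly between $x$ and $x1$ are those of the left subtree of
$x$. So every encoding has the following MSO-definable properties.
\begin{enumerate}
\item The root carries a state, and every other node carries a push,
  $\pop1$ or $\clone$.
\item The pops are exactly the right children, and their parents are
  pushes.
\item If $x$ has a right child, so does every push in the left subtree of
  $x$.
\item The successor of a push is not a pop. The successor of a pop whose
  parent is labelled $\push{\sigma,1}$ is not labelled $\push{\sigma,1}$.
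\end{enumerate}
Conversely, let a tree have these properties. By 2 and 3, the pushes and
pops strictly between $x$ and $x1$ form complete pairs $(y,y1)$. By
induction on their number they are well bracketed, so $x1$ is matched with
$x$. In particular, the sequence of operations can be applied to $[\bot]$,
and by 4 it is a code. Since a left child is the successor of its parent,
the tree is the encoding built from this code.
\end{proof}

Thus the nodes of $\Enc(q,s)$ list the ancestors $s_x$ of $s$ in order,
and the last node stands for $s$ itself. We next show that MSO can read
their top words. A labelling $\ell$ of the nodes by subsets of a fixed
finite set of states can be given by finitely many set variables. Together
with a fixed set $X_0$ of states, it defines a sequence $X^\ell$: we put
$X^\ell_0:=X_0$, and $X^\ell_k:=\ell(y)$ for the node $y$ with
$s_y=\cut{s}{k}$.

\begin{lemma}\label{lem:read}
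For every regular language $Z$, the conditions $\view(s_x,X^\ell)\in Z$
and $\widehat{s_x}\in Z$ are expressible by MSO formulas on $\Enc(q,s)$
with free variables $x$ and $\ell$.
\end{lemma}

\begin{proof}
The top word of $s_x$ consists of $\bot$ and, in order, the letters
written by those pushes $y\le x$ for which $y1$ is not a node $\le x$. A
level $2$ letter written at $y$ has the link $|s_y|-1$. So it is new in
$s_x$ iff there is no clone between $y$ and $x$.

For any node $y$, the entry $X^\ell_{|s_y|-1}$ is the value of $\ell$ at
the predecessor of the last clone $\le y$, or $X_0$ if there is no such
clone. This gives the replacement for each link and, taking $y=x$, the
first letter of the view. Both words are therefore definable in the tree,
and a formula can guess a run of an automaton for $Z$ on them.
\end{proof}

\subsection{Regularity of the Reachability Predicates}

\begin{lemma}\label{lem:branch}
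For every system and all states $p,q$, one can compute an MSO formula
$\rho_{p,q}(x,y)$ that does not refer to the root label and holds in an
encoding of $s$ iff $(p,s_x)\vdash^*(q,s_y)$.
\end{lemma}

\begin{proof}
Let $J$ relate $(p,x)$ to $(q,y)$ if $(p,s_x)$ leads to $(q,s_y)$ by a
step of type (a) or (b), by a loop, or by an exit. Each of these
conditions is MSO-definable.
\begin{enumerate}
\item For a step, some transition from $p$ to $q$ must apply to the top
  letter of $s_x$. Moreover, either $y$ is the successor of $x$ and is
  labelled by the operation of this transition, or $y$ is the predecessor
  of $x$ and the operation cancels the label of $x$. (The letter removed
  by a pop is read off its parent.)
\item For a loop, we require $x=y$ and $\widehat{s_x}\in K_{p,q}$
  (Proposition~\ref{prop:loop}).
\item For an exit, we require that $y<x$ and that the successor of $y$ is
  a clone. This says that $s_y=\cut{s_x}{k}$ for some $k<|s_x|$. We
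  further require $\view(s_x,X^\ell)\in E_p$, where $\ell(y)=\{q\}$ and
  where $X_0$ and all other values of $\ell$ are empty
  (Corollary~\ref{cor:exit}).
\end{enumerate}
The last two conditions are expressible by Lemma~\ref{lem:read}. Now cut a
run from $(p,s_x)$ to $(q,s_y)$ at every visit to an ancestor of $s$. By
part 2 of Lemma~\ref{lem:runs}, each piece yields a pair in $J$.
Conversely, each pair in $J$ is witnessed by a run. So we let $\rho_{p,q}$
express the reflexive transitive closure of $J$.
\end{proof}

\begin{proposition}\label{prop:reach}
For regular $L$, one can compute an MSO sentence that holds in the
convolution of $\Enc(p,s)$ and $\Enc(q,t)$ iff $\Reach_L$ relates $(p,s)$
to $(q,t)$.
\end{proposition}

\begin{proof}
The node $d_i$ depends only on $o_1\dots o_i$. Hence the common ancestors
of $s$ and $t$ are the stacks $s_x=t_x$, where $x$ is a common node such
that the two trees have the same nodes $\le x$, with the same labels
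except possibly at the root. This condition on $x$ is MSO-definable in the
convolution. By part 1 of Lemma~\ref{lem:runs}, we have
$(p,s)\vdash^*(q,t)$ iff there are such a node $x$ and a state $r$ with
\[
 \Enc(p,s)\models\rho_{p,r}(\mathit{last},x)
 \quad\text{and}\quad
 \Enc(q,t)\models\rho_{r,q}(x,\mathit{last}),
\]
where $\mathit{last}$ is the last node of the respective tree.

For $\Reach_L$, apply this to the product of $\mathcal{S}$ with a finite
automaton for $L$. We ask whether $((p,a),s)\vdash^*((q,b),t)$ for some
initial state $a$ and some final state $b$ of the automaton. The product
has the same stacks as $\mathcal{S}$, and its formulas $\rho$ ignore the
root labels. So they can be evaluated on the given trees.
\end{proof}

\subsection{Regularity of the $L\mu$-Definable Predicates}

\begin{proposition}\label{prop:mu}
For every $L\mu$ sentence $\varphi$, one can compute an MSO sentence that
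holds in $\Enc(q,s)$ iff $(q,s)$ satisfies $\varphi$ in the graph of all
configurations.
\end{proposition}

\begin{proof}
The evaluation game of $\varphi$ is the parity game of a system with
states $(q,\psi)$. Its modal moves copy the transitions of $\mathcal{S}$,
and its other moves use $\id$. Let $Z_p$ be the languages of
Proposition~\ref{prop:exit} for this system, and let $W(t)$ be the set of
its states $p$ such that Eve wins from $(p,t)$.

Let $X_0$ consist of the states $(q,\psi)$ where the occurrence $\psi$
stands directly under a modality $[\gamma]$. In an exit game with this
$X_0$, a truncation to width $0$ loses at once for the player who chooses
it. For a stack $t$, put $X_k:=W(\cut{t}{k})$ for $1\le k<|t|$. The winner
of the exit game from $(p,t)$ for $X$ also wins the evaluation game from
$(p,t)$. Indeed, this player follows a winning strategy for the exit game.
If an exit occurs, it leads to a position that is winning for this player
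(by determinacy in the case of Adam), who then switches to a winning
strategy from there. Hence
\[
  W(t)=\{p:\view(t,X)\in Z_p\}.
\]
It follows that the labelling $\ell(x):=W(s_x)$ of $\Enc(q,s)$ satisfies
\[
  \ell(x)=\{p:\view(s_x,X^\ell)\in Z_p\}\qquad\text{for all nodes $x$.}
\]
The right-hand side uses $\ell$ only at nodes $y$ with $|s_y|<|s_x|$, so
these equations have no other solution. By Lemma~\ref{lem:read}, an MSO
sentence can state that there is a solution $\ell$ with
$(q,\varphi)\in\ell(\mathit{last})$, where $q$ is the root label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A configuration $(q,s)$ belongs to $\CPG(\mathcal{S})$ iff its encoding
satisfies $\rho_{q_0,q}(\varepsilon,\mathit{last})$. By
Lemma~\ref{lem:enc}, $\Enc$ therefore maps the universe bijectively to an
MSO-definable set of trees. The universe is closed under steps, so
restricting to it changes neither $\Reach_L$ nor the truth of $L\mu$
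sentences. The edge relation $\vdash^\gamma$ is $\Reach_{\{\gamma\}}$.
Thus Propositions~\ref{prop:reach} and~\ref{prop:mu} define all relations
of the structure in MSO, and Theorem~\ref{thm:TW} turns the definitions
into tree automata. Every construction above is effective.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have derived Kartzow's theorem from one lemma on runs in the tree of
stacks and one game on top words. The reachable configurations, the edge
relations and the regular reachability predicates all come from the
formulas of Lemma~\ref{lem:branch}. The $\varepsilon$-contractions treated
in \cite{LMCS} are covered as well, since their universes and edges are
given by regular reachability predicates. General results on
tree-automatic structures, such as the decidability of Ramsey quantifiers
proved separately in \cite[Section~3.4]{Thesis}, apply to our presentation
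without change.

We have made no attempt to keep the automata small. It would be
interesting to see which bounds one obtains if the MSO formulas are
replaced by direct constructions.

\end{document}
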